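\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{restate2}{Theorem 2}
\newtheorem*{restate3}{Theorem 3}

\newcommand{\h}{\mathcal{H}}
\newcommand{\ex}{\mathrm{ex}}

\title{Short proofs for Tur\'an numbers of hypergraph star forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Khormali and Palmer [{\it European J.\ Combin.}\ {\bf 102} (2022)] studied the Tur\'an number of $k$ disjoint stars in three hypergraph settings: expansions, expansions in linear hypergraphs, and Berge copies. We give short proofs of all three of their main theorems. One deletion lemma serves every setting, and one weight count gives the Berge bounds for all uniformities. No induction is used, and the only outside result is K\H onig's theorem on bipartite matchings.
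\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph $\mathcal{F}$, the {\it Tur\'an number} $\ex_r(n,\mathcal{F})$ is the largest number of hyperedges that an $r$-uniform hypergraph on $n$ vertices can have without containing $\mathcal{F}$. Write $S_\ell$ for the graph star with $\ell$ edges and $k\cdot F$ for the union of $k$ vertex-disjoint copies of $F$. For graphs, the Tur\'an number of $k\cdot S_\ell$ is known exactly (another proof appears in \cite{JPS}).

\begin{theorem}[Lidick\'y, Liu and Palmer \cite{LLP}]\label{graph}
If $k,\ell\geq 1$ are fixed and $n$ is sufficiently large, then
\[
\ex_2(n,k\cdot S_\ell)=\binom{k-1}{2}+(k-1)(n-k+1)+\left\lfloor\frac{\ell-1}{2}(n-k+1)\right\rfloor .
\]
\end{theorem}

Khormali and Palmer \cite{KP} found three hypergraph analogues of this result. They are Theorems~\ref{expansion}, \ref{linear} and \ref{berge} below, numbered as in the arXiv version of \cite{KP}, which is the version we refer to. Our purpose is to prove them more simply.

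The {\it expansion} $S_\ell^+$ consists of $\ell$ hyperedges of size $r$ that contain a common vertex, the {\it center}, and are otherwise disjoint. The case $\ell=1$ of the first theorem is due to Erd\H os \cite{Er}. In \cite{KP} it is stated for large $n$; our proof also supplies a threshold.

\begin{theorem}[Khormali and Palmer \cite{KP}]\label{expansion}
If $k,\ell\geq 1$, $r\geq 2$ and $n\geq k^2\ell^2r^3$, then
\[
\ex_r(n,k\cdot S_\ell^+)=\binom{n}{r}-\binom{n-k+1}{r}+\ex_r(n-k+1,S_\ell^+).
\]
\end{theorem}

A hypergraph is {\it linear} if no pair of vertices lies in two hyperedges. We write $\ex_r^{\mathrm{lin}}$ for the Tur\'an number taken over linear hypergraphs only.

\begin{theorem}[Khormali and Palmer \cite{KP}]\label{linear}
If $k,\ell\geq 1$ and $r\geq 2$ are fixed and $n$ is sufficiently large, then
\[
\ex_r^{\mathrm{lin}}(n,k\cdot S_\ell^+)\leq\left(\frac{\ell-1}{r}+\frac{k-1}{r-1}\right)(n-k+1)+\frac{\binom{k-1}{2}}{\binom{r}{2}},
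\]
and the two sides differ by $O(1)$.
\end{theorem}

Following Gerbner and Palmer \cite{GP}, a hypergraph contains a {\it Berge-$F$} if the graph $F$ can be placed on its vertex set so that the edges of $F$ lie in distinct hyperedges. The corresponding Tur\'an number is $\ex_r(n,\text{Berge-}F)$. Single Berge stars were treated by Gerbner, Methuku and Palmer \cite{GMP}. The third theorem is slightly sharper here than in \cite{KP}: part {\bf (1)} is exact for all large $n$, and part {\bf (2)} has no ceiling.

\begin{theorem}[Khormali and Palmer \cite{KP}]\label{berge}
Let $k,\ell\geq 1$ and $r\geq 2$ be fixed and let $n$ be sufficiently large.
\begin{enumerate}
\item[{\bf (1)}] If $\ell\geq 2$ and $r\geq \ell+k-1$, then
\[
\ex_r(n,\textup{Berge-}k\cdot S_\ell)=\left\lfloor\frac{\ell-1}{r-k+1}(n-k+1)\right\rfloor .
\]
\item[{\bf (2)}] If $r\leq \ell+k-2$, or if $\ell=1$ and $r=k$, then
\[
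\ex_r(n,\textup{Berge-}k\cdot S_\ell)\leq\left(\binom{\ell+k-1}{r}-\binom{k-1}{r}\right)\frac{n-k+1}{\ell}+\binom{k-1}{r}.
\]
The two sides differ by $O(1)$, and they are equal when $\ell$ divides $n-k+1$.
\item[{\bf (3)}] If $\ell=1$ and $r>k$, then $\ex_r(n,\textup{Berge-}k\cdot S_\ell)=O(1)$.
\end{enumerate}
\end{theorem}

The arXiv version of \cite{KP} also allows $\ell=1$ in {\bf (1)}, where the bound is $0$. This is trivially true for $k=1$. It is false for $k\geq 2$, because a single hyperedge contains no Berge-$k\cdot S_1$. The theorem is quoted with $\ell\geq 2$ in \cite{ZBW}, and we have listed the case $\ell=1$, $r\geq k$ under {\bf (2)} and {\bf (3)}. For more on Berge matchings see Kang, Ni and Shan \cite{KNS}.

In \cite{KP}, Theorem~\ref{expansion} is proved by induction on $k$ with a theorem of Duke and Erd\H os \cite{DE}, and Theorem~\ref{linear} by an average degree lemma. Theorem~\ref{berge} takes two separate proofs. The one for small $r$ is an induction on $r$ that starts from Theorem~\ref{graph} and uses lemmas on distinct representatives, the bound for a single Berge star and a selection of mutually distant vertices. Zhang, Broersma and Wang \cite{ZBW} extended these arguments to stars of different sizes. Zhou, Gerbner and Yuan \cite{ZGY} used the same induction on $r$ when one star is replaced by a tree.

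We replace these tools by two lemmas. Lemma~\ref{delete} reduces each problem to hypergraphs in which at most $k-1$ vertices meet every star. Lemma~\ref{weight} solves the reduced Berge problem by sharing each hyperedge equally among its vertices outside that set; this is the main simplification. From \cite{KP} we keep the greedy embedding at vertices of large degree, the count of pairs in the linear setting and, with small changes, the constructions. Removing a maximal family of disjoint copies is a standard device, also used in \cite{KP}, and a Berge star is viewed as a bipartite matching in both \cite{GMP} and \cite{KP}.

Sections~\ref{sec-exp}, \ref{sec-lin} and \ref{sec-berge} contain the proofs of Theorems~\ref{expansion}, \ref{linear} and \ref{berge}, respectively.

\smallskip

{\bf Notation.} All hypergraphs are $r$-uniform, $E(\h)$ is the set of hyperedges of $\h$, and $d(x)$ is the degree of $x$. Implicit constants depend only on $k,\ell,r$. In the {\it expansion} and {\it linear} settings, a {\it star} is a copy of $S_\ell^+$. In the {\it Berge} setting, a {\it star} consists of distinct vertices $x,y_1,\dots,y_\ell$ and distinct hyperedges $h_1,\dots,h_\ell$ with $\{x,y_i\}\subseteq h_i$. Here only the center $x$ and the leaves $y_i$ count as vertices of the star. Two stars are {\it disjoint} if they share neither a vertex nor a hyperedge, and a set {\it meets} a star if it contains one of its vertices. In every setting, the forbidden configuration is $k$ pairwise disjoint stars. It cannot occur if some set of at most $k-1$ vertices meets every star.

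\section{Expansions of star forests}\label{sec-exp}

We start with the lemma common to the three settings. For a hypergraph on $n$ vertices put $M=k\ell r$ and
\[
D=\begin{cases}
M\binom{n-2}{r-2} & \text{in the expansion setting,}\\
M & \text{in the linear setting,}\\
\binom{M}{r-1} & \text{in the Berge setting.}
\end{cases}
\]
Let $W$ be a set of at most $M$ vertices and let $x\in W$. In the first two settings, at most $D$ hyperedges contain $x$ and another vertex of $W$. In the Berge setting, at most $D$ hyperedges contain $x$ and lie inside $W$. Hence:
\begin{itemize}
\item[$(*)$] If $d(x)>D$, then some hyperedge $h$ containing $x$ has a vertex outside $W$. In the first two settings we may require $h\cap W=\{x\}$.
\end{itemize}

\begin{lemma}[Deletion Lemma]\label{delete}
In any of the three settings, suppose that $\h$ has no $k$ pairwise disjoint stars. Let $A$ be the set of vertices of degree greater than $D$, and put $a=|A|$. Then $a\leq k-1$, and by deleting at most $(k-1-a)\ell rD$ hyperedges we can obtain a hypergraph $\h'$ in which $A$ meets every star.
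\end{lemma}

\begin{proof}
Take a maximal family of pairwise disjoint stars not met by $A$, and let $p\leq k-1$ be its size. Suppose that $p+a\geq k$. Choose $k-p$ centers in $A$ and give each of them $\ell$ hyperedges, one at a time, as follows. Let $W$ consist of these centers and all vertices of the hyperedges used so far, including the hyperedges of the $p$ stars. Then $|W|\leq k(1+\ell(r-1))\leq M$, so $(*)$ provides an unused hyperedge $h$ at the current center. In the Berge setting, take a vertex of $h\setminus W$ as its leaf. We end with $k$ pairwise disjoint stars, a contradiction. Thus $0\leq p\leq k-1-a$.

The $p$ stars have at most $p\ell r$ vertices, each of degree at most $D$. Delete all hyperedges containing any of these vertices. A surviving star is disjoint from the $p$ stars, so by maximality $A$ meets it.
\end{proof}

Note that nothing is deleted when $a=k-1$. This is why the lemma gives exact results. We now recall the first theorem and prove it.

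\begin{restate2}
If $k,\ell\geq 1$, $r\geq 2$ and $n\geq k^2\ell^2r^3$, then
\[
\ex_r(n,k\cdot S_\ell^+)=\binom{n}{r}-\binom{n-k+1}{r}+\ex_r(n-k+1,S_\ell^+).
\]
\end{restate2}

\begin{proof}
A given set of $k-1$ vertices meets every star exactly when the hyperedges avoiding it contain no $S_\ell^+$. So the right-hand side is the maximum number of hyperedges in a hypergraph with such a set, and the lower bound follows.

For the upper bound, apply Lemma~\ref{delete} to an extremal hypergraph $\h$. If $a=k-1$, then $\h'=\h$ and we are done by the previous paragraph. Otherwise choose $x\notin A$ and add to $\h'$ every missing $r$-set containing $x$. The set $A\cup\{x\}$ has at most $k-1$ vertices and meets every star of the new hypergraph, which therefore contains no $k\cdot S_\ell^+$. We deleted at most $(k-1)\ell rD$ hyperedges and added at least $\binom{n-1}{r-1}-D$. As $n\geq rM^2$, the net gain is at least
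\[
\binom{n-1}{r-1}-MD=\left(\frac{n-1}{r-1}-M^2\right)\binom{n-2}{r-2}>0,
\]
contrary to the choice of $\h$.
\end{proof}

\section{Expansions of star forests in linear hypergraphs}\label{sec-lin}

From now on $D$ does not depend on $n$, so Lemma~\ref{delete} removes only $O(1)$ hyperedges.

\begin{restate3}
If $k,\ell\geq 1$ and $r\geq 2$ are fixed and $n$ is sufficiently large, then
\[
\ex_r^{\mathrm{lin}}(n,k\cdot S_\ell^+)\leq\left(\frac{\ell-1}{r}+\frac{k-1}{r-1}\right)(n-k+1)+\frac{\binom{k-1}{2}}{\binom{r}{2}},
\]
and the two sides differ by $O(1)$.
\end{restate3}

\begin{proof}
Apply Lemma~\ref{delete} to a linear hypergraph $\h$ with no $k\cdot S_\ell^+$, and let $B$ be the complement of $A$. By linearity, any $\ell$ hyperedges with a common vertex form a star. So each vertex lies in at most $\ell-1$ hyperedges of $\h'$ inside $B$. A hyperedge meeting both $A$ and $B$ uses at least $r-1$ of the $a(n-a)$ pairs between them, and a hyperedge inside $A$ uses $\binom r2$ pairs in $A$. No pair is used twice, so
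\[
|E(\h)|\leq\left(\frac{\ell-1}{r}+\frac{a}{r-1}\right)(n-a)+\frac{\binom a2}{\binom r2}+(k-1-a)\ell rD.
\]
The coefficient of $n$ increases strictly with $a$. For large $n$ the right-hand side is therefore largest at $a=k-1$, where it is the stated bound.

For sharpness, set aside vertices $v_1,\dots,v_{k-1}$ and cover all but $O(1)$ of the others by disjoint copies of the grid $\{1,\dots,r-1\}^{k-1}\times\{1,\dots,r\}^{\ell-1}$. A {\it line in direction $i$} is obtained by fixing all coordinates but the $i$th. For each line $L$ in direction $i$, take the hyperedge $L\cup\{v_i\}$ if $i\leq k-1$, and $L$ itself otherwise. Parallel lines are disjoint and lines in different directions share at most one point, so the hypergraph is linear. Each grid point lies in only $\ell-1$ hyperedges avoiding $\{v_1,\dots,v_{k-1}\}$, so this set meets every star. There are $\frac{k-1}{r-1}+\frac{\ell-1}{r}$ hyperedges per grid point, as required.
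\end{proof}

\section{Berge copies of star forests}\label{sec-berge}

We use K\H onig's theorem \cite{Ko}: in a finite bipartite graph, the maximum size of a matching equals the minimum size of a set of vertices covering all edges. For integers $a\geq 0$ define
\[
\lambda(a)=\begin{cases}
\dfrac{\ell-1}{r-a} & \text{if } 2\leq\ell\leq r-a,\\[3mm]
\dfrac1\ell\left(\dbinom{a+\ell}{r}-\dbinom ar\right) & \text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{weight}
Let the vertices of a hypergraph $\mathcal{G}$ be partitioned into sets $A$ and $B$ with $|A|=a$ and $|B|\geq\ell$. If $A$ meets every Berge star, then
\[
|E(\mathcal{G})|\leq\binom ar+\lambda(a)|B|.
\]
\end{lemma}

\begin{proof}
Give each $r$-set $h\not\subseteq A$ the weight $1/|h\cap B|$. For $x\in B$, let $w(x)$ be the total weight of the hyperedges containing $x$. Then $\sum_{x\in B}w(x)$ is the number of hyperedges not inside $A$, so it suffices to show that $w(x)\leq\lambda(a)$.

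Fix $x\in B$ and consider the incidence graph between the hyperedges containing $x$ and the vertices of $B\setminus\{x\}$. A matching of size $\ell$ would be a star not met by $A$. By K\H onig's theorem there is a cover of size at most $\ell-1$. Let $T$ be its part in $B\setminus\{x\}$ and put $t=|T|$. Call a hyperedge containing $x$ {\it inner} if it lies in $A\cup T\cup\{x\}$, and {\it outer} otherwise. Every outer hyperedge belongs to the cover, so there are at most $\ell-1-t$ of them.

\medskip

{\bf Case 1:} $2\leq\ell\leq r-a$.

\medskip

We have $|A\cup T\cup\{x\}|\leq a+\ell\leq r$. So there is at most one inner hyperedge, and there is none unless $t=\ell-1\geq 1$. Hence $d(x)\leq\ell-1$. Every weight is at most $1/(r-a)$, so $w(x)\leq\lambda(a)$.

\medskip

{\bf Case 2:} $\ell=1$ or $r-a\leq\ell-1$.

\medskip

Extend $T$ to a set $K\subseteq B\setminus\{x\}$ of size $\ell-1$, and let $\mathcal{C}$ be the complete $r$-uniform hypergraph on $A\cup K\cup\{x\}$. The $\binom{a+\ell}{r}-\binom ar$ hyperedges of $\mathcal{C}$ not inside $A$ are shared symmetrically by the $\ell$ vertices of $K\cup\{x\}$. Thus the hyperedges of $\mathcal{C}$ containing $x$ have total weight exactly $\lambda(a)$. They include all inner hyperedges. If $T=K$, there are no outer hyperedges and we are done.

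Otherwise $\ell\geq 2$, so $r-a\leq|K|$. Put $m=\max\{2,r-a\}$; every outer hyperedge has weight at most $1/m$. Fix $Y\subseteq A$ of size $r-m$ and a cyclic order on $K$. For $z\in K$, let $I_z$ be the interval of $m-1$ elements starting at $z$. These intervals are distinct, as $m-1=1$ or $m-1<|K|$. Therefore
\[
Y\cup I_z\cup\{x\}\qquad(z\in K\setminus T)
\]
are $\ell-1-t$ distinct hyperedges of $\mathcal{C}$ containing $x$. Each has weight $1/m$, and none is inner. Together they weigh at least as much as the outer hyperedges, so $w(x)\leq\lambda(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{berge}]
For the lower bounds, split the vertices into a set $A$ of size $k-1$ and a set $B$ of size $N=n-k+1$.

For {\bf (1)}, put $q=r-k+1\geq\ell$ and $s=\lfloor(\ell-1)N/q\rfloor$. View $B$ as the integer points of the circle $\mathbb{R}/N\mathbb{Z}$, and take $s$ equally spaced half-open arcs of length $q<N$. Their spacing is $N/s\geq q/(\ell-1)>1$. So they give $s$ distinct $q$-subsets of $B$, and each point is in at most $\ell-1$ of them. Adding $A$ to each subset gives $s$ hyperedges, and every star has its center in $A$.

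For {\bf (2)}, choose $\lfloor N/\ell\rfloor$ disjoint $\ell$-sets $Q\subseteq B$ and take all $r$-subsets of each $A\cup Q$. A vertex of $B$ has at most $\ell-1$ neighbors in $B$, so $A$ meets every star. The number of hyperedges is the bound in {\bf (2)} with $N/\ell$ rounded down.

For the upper bounds, let $\h$ contain no Berge-$k\cdot S_\ell$. Applying Lemma~\ref{delete} to $\h$ and then Lemma~\ref{weight} to $\h'$, we get, for some $a\leq k-1$,
\begin{equation}\label{main}
|E(\h)|\leq\binom ar+\lambda(a)(n-a)+(k-1-a)\ell rD.
\end{equation}
If $\ell=1$, then $\lambda(a)=\binom{a}{r-1}$. This vanishes when $r>k$, which proves {\bf (3)}.

In {\bf (1)} and {\bf (2)}, the value $a=k-1$ in \eqref{main} gives the stated upper bound (in {\bf (1)}, after rounding down). As $n$ is large, it remains to check that $\lambda(a)<\lambda(k-1)$ for $a<k-1$. This is clear when $\ell=1$ and $r\leq k$. For $\ell\geq 2$, the function $\lambda$ is strictly increasing. Indeed, for $a\leq r-\ell$ it increases strictly and stays below $1$. If that range is nonempty, the next value is $\lambda(r-\ell+1)=(r+1)/\ell>1$. For $a>r-\ell$ we have
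\[
\ell\bigl(\lambda(a+1)-\lambda(a)\bigr)=\binom{a+\ell}{r-1}-\binom{a}{r-1}>0.\qedhere
\]
\end{proof}

This completes the proofs of the three main theorems. Khormali and Palmer also describe the extremal hypergraph for small $r$, and this can be read off from the equality case of Lemma~\ref{weight}. One exception must be added to their statement. If $k=1$ and $r=\ell-1$, then the $n$ intervals of length $r$ in a cyclic order of the vertices are extremal as well, since every degree is $\ell-1$.

\begin{prop}
Suppose that $3\leq r\leq\ell+k-2$ and $(k,r)\neq(1,\ell-1)$. If $n$ is sufficiently large and $\ell$ divides $n-k+1$, then the construction for Theorem~\ref{berge}{\bf (2)} is the only extremal hypergraph.
\end{prop}

\begin{proof}
For an extremal $\h$, the proof above forces $a=k-1$ and $\h'=\h$. It also shows that all $r$-subsets of $A$ are hyperedges and that $w(x)=\lambda(a)$ for every $x\in B$. Fix $x\in B$ and use the notation of Case 2.

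Suppose there is some $z\in K\setminus T$. By equality, every hyperedge of $\mathcal{C}$ containing $x$ and $z$ has the form $Y\cup I_{z'}\cup\{x\}$. If $a\geq 1$, this is impossible: as $3\leq r<a+\ell$, a given vertex of $A$ lies in some of these hyperedges but not in all. If $a=0$, then $2\leq r-1\leq|K|-2$, so some $(r-1)$-subset of $K$ containing $z$ is not an interval, and it is again impossible.

Hence $T=K$, and the hyperedges containing $x$ are exactly the $r$-subsets of $A\cup Q_x$ containing $x$, where $Q_x=K\cup\{x\}$. Since $r\geq 3$, any two vertices of $Q_x$ lie in a common hyperedge. So $y\in Q_x$ implies $Q_x\subseteq Q_y$, and thus $Q_x=Q_y$. The $\ell$-sets $Q_x$ therefore partition $B$, and $\h$ is the hypergraph constructed above.
\end{proof}

\end{document}
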